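\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the Fefferman--Stein maximal inequality for noncommutative
$L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the vector-valued maximal inequality of Fefferman and Stein for
noncommutative martingales and for operator-valued functions on
$\mathbb R^d$. In its square function form it holds for every
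$1<p<\infty$. In Pisier's spaces $L_p(\M;\ell_r)$ and $L_p(\M;S_r)$ it
holds whenever $r>2p/(p+1)$, hence for every $p$ when $r\ge2$. The proof
combines a localized $L_2$-estimate for the dual Doob inequality with
Musat's method of interpolating Haagerup tensor products. We do not decide
the remaining values of $r$, but we relate them to a question of Ruan on
the column Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

Let $f^*$ be the Hardy--Littlewood maximal function of $f$. Fefferman and
Stein \cite{FS} showed that for $1<p,r<\infty$,
\[
\Big\|\Big(\sum_i (f_i^*)^r\Big)^{1/r}\Big\|_p\le
C_{p,r}\Big\|\Big(\sum_i |f_i|^r\Big)^{1/r}\Big\|_p .
\]
The same is true of Doob's maximal function. The case $r=2$ allows one to
estimate maximal functions inside square functions, and is a basic tool of
Littlewood--Paley theory. Bourgain \cite{Bo} and Rubio de Francia \cite{Ru}
later replaced $\ell_r$ by an arbitrary $UMD$ Banach lattice.

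In a noncommutative $L_p$-space a family of positive operators need not
have a supremum, and a maximal inequality asserts instead that a majorant
exists. Thus Junge's version of Doob's inequality \cite{Ju} says that for
$x\in L_p(\M)_+$, $p>1$, and increasing conditional expectations $\E_n$,
there is $b$ with $\E_n(x)\le b$ for all $n$ and $\|b\|_p\le C_p\|x\|_p$.
The corresponding results are due to Mei \cite{Me} for the
Hardy--Littlewood averages, to Junge and Xu \cite{JX} for
Dunford--Schwartz operators, and to Ghorui, Hong and Ray \cite{GHR} for
positive contractions of a single $L_p$-space.

The Fefferman--Stein problem in this setting is to choose majorants
$b_i\ge\E_n(x_i)$ so that the whole sequence $(b_i)$ is controlled by
$(x_i)$. Its size may be measured by the square function, or by the norm
of $L_p(\M;\ell_r)$ introduced by Pisier \cite{P} and extended by Junge
and Parcet \cite{JP}. For $r\ge p$ the second version is a routine
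consequence of Junge's theorem and interpolation. For $r<p$ the classical
proofs use weights or the lattice structure. Here there is no lattice
structure, and the weights commute neither with the $x_i$ nor with the
filtration, so the weighted Doob inequality of \cite{GJOW}, which concerns
commuting weights, does not apply. The theory of noncommutative
Triebel--Lizorkin spaces \cite{XXY} was developed without such an
inequality. We know of no earlier result for $r<p$ with $\M$
noncommutative, or for square functions with $p\ne2$.

Our method comes from Musat's study \cite{Mu} of the operator space $UMD$
property. She worked with the Haagerup tensor product
$S_p[E]=C_p\otimes_hE\otimes_hR_p$ and used Kouba's theorem to interpolate
the exponents of its row and column factors separately. The set of good
exponents is then convex, and estimates on the diagonal and for Hilbertian
spaces show that $S_r$ is $OUMD_p$ for $2p/(p+1)<r<2p$
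\cite[Proposition 4.9]{Mu}. (The extension to all exponents stated in
\cite{Mu} has a gap, found by Parcet and reported in \cite{Qi}. We borrow
the method of the unaffected part and use none of the statements.) We apply
this method to the left half $C_q\otimes_hC_\rho\otimes_hR$ of the space
$S_q[S_\rho]$, on which the dual Doob inequality becomes a linear estimate.
The Hilbertian input has to be supplied anew, and this is done in
Lemma~\ref{energy}.

The material is arranged as follows. The Preliminaries describe the mixed
norms, their left halves and the martingale tools we need. In Section 3 we
define the Fefferman--Stein property, and show that it has a linear
reformulation and is stable under interpolation. Section 4 contains the
proofs of the two theorems below. In both, $(\E_n)$ is the sequence of
conditional expectations of a filtration of a finite von Neumann algebra
$\M$, and the constants depend only on the exponents.

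\begin{theorem}\label{A}
Let $1<p<\infty$ and $\frac{2p}{p+1}<r\le\infty$, and let $E$ be
$\ell_r^m$ or $S_r^m$. For every positive $x\in L_p(\M;E)$ there is
$b\in L_p(\M;E)$ such that
\[
\E_n(x)\le b\quad\text{for all } n,\qquad
\|b\|_{L_p(\M;E)}\le C_{p,r}\|x\|_{L_p(\M;E)} .
\]
\end{theorem}

\begin{theorem}\label{B}
Let $1<p<\infty$ and $x_1,\dots,x_m\in L_p(\M)_+$. There are
$b_1,\dots,b_m\in L_p(\M)_+$ such that $\E_n(x_i)\le b_i$ for all $n$ and
$i$, and
\[
\Big\|\Big(\sum_ib_i^2\Big)^{1/2}\Big\|_p\le
C_p\Big\|\Big(\sum_ix_i^2\Big)^{1/2}\Big\|_p .
\]
\end{theorem}

Together they settle the case $r=2$, for every $p$, in both formulations.
We deduce the same inequalities for the Hardy--Littlewood averages of
operator-valued functions on $\mathbb R^d$. The range $1<r\le 2p/(p+1)$ is
not decided here. We close Section 4 by showing that Theorem~\ref{A} for
any pair in this range would give a positive answer to Ruan's question
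whether the column Hilbert space is $OUMD_t$ for some $t$.

\section{Preliminaries}

Throughout, $\M$ is a von Neumann algebra with separable predual and a
normal faithful finite trace $\tau$, and $\N$ is a finite dimensional von
Neumann algebra with a faithful trace. For $\N=\ell_\infty^m$ or $M_m$ the
space $L_r(\N)$ is $\ell_r^m$ or $S_r^m$. We put $\A=\M\otimes\N$, with
product trace $\tr$. Elements of $\M$ act on $\A$, and on matrices over
$\A$, by multiplication, but their norms are always computed in $\M$. The
conjugate exponent of $p$ is $p'$. The letter $C$ stands for constants that
depend only on the exponents. The survey \cite{PX} contains the facts we
use on noncommutative $L_p$ and Lorentz spaces.

Let $1<p<\infty$, $1\le r\le\infty$ and $1/s=|1/p-1/r|$. The space
$L_p(\M;L_r(\N))$ of \cite{P,JP} is $L_p(\A)$ with the equivalent norm
\[
\|x\|_{p,r}=
\begin{cases}
\inf\{\|\alpha\|_{2s}\|y\|_r\|\beta\|_{2s}: x=\alpha y\beta\},&p\le r,\\
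\sup\{\|\alpha x\beta\|_r:\|\alpha\|_{2s},\|\beta\|_{2s}\le1\},&p\ge r,
\end{cases}
\]
where $\alpha,\beta\in L_{2s}(\M)$ and $y\in L_r(\A)$. This norm is
invariant under adjoints, and its dual norm for the pairing $\tr(xy)$ is
$\|\cdot\|_{p',r'}$.

We next keep only the left factor. Let $1<q<\infty$, $1\le\rho<\infty$ and
$1/s=|1/q-1/\rho|$. For $z\in L_{2q}(\A\otimes M_K)$ set
\[
\hn{z}_{q,\rho}=
\begin{cases}
\inf\{\|\alpha\|_{2s}\|y\|_{2\rho}: z=\alpha y\},&q\le\rho,\\
\sup\{\|\alpha z\|_{2\rho}:\|\alpha\|_{2s}\le1\},&q\ge\rho,
\end{cases}
\]
again with $\alpha\in L_{2s}(\M)$. For matrix algebras this is the norm of
$C_q\otimes_hC_\rho\otimes_hR$, and the next result is a case of Kouba's
theorem. In general it is the case $v=\infty$ of Theorems A and B of
\cite{JP}, for the inclusion $\M\subset\A\otimes M_K$. Rescaling the traces
does not affect the statement.

\begin{theorem}[Junge--Parcet]\label{JPthm}
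Each $\hn{\cdot}_{q,\rho}$ is a norm. Suppose that $q_j\le\rho_j$ for
$j=0,1$, or that $q_j\ge\rho_j$ for $j=0,1$. Then complex interpolation
with parameter $\theta$ between $\hn{\cdot}_{q_0,\rho_0}$ and
$\hn{\cdot}_{q_1,\rho_1}$ gives $\hn{\cdot}_{q,\rho}$ isometrically, where
$\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$ and
$\frac1\rho=\frac{1-\theta}{\rho_0}+\frac\theta{\rho_1}$.
\end{theorem}

We only use \emph{rows} $z=(z_1,\dots,z_K)$ over $\A$, for which
$zz^*=\sum z_kz_k^*$. They form a $1$-complemented subspace for all these
norms, so the theorem applies to them. A \emph{dyadic weight} is a finite
sum $w=\sum_l2^le_l$, where the $e_l\in\M$ are orthogonal projections with
sum $1$.

\begin{lemma}\label{half}
Let $z$ be a row and $zz^*\le g\in L_q(\A)$. Then
\[
\|zz^*\|_{q,\rho}\le\hn{z}_{q,\rho}^2\le2\|g\|_{q,\rho}.
\]
If $q<\rho$ and $g\in\A_+$, there is a dyadic weight $w$ with
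$\|w\|_s\|w^{-1/2}gw^{-1/2}\|_\rho\le5\|g\|_{q,\rho}$.
\end{lemma}

\begin{proof}
The first inequality is H\"older's. For $q\ge\rho$ the second follows from
$\|\alpha z\|_{2\rho}^2\le\|\alpha g\alpha^*\|_\rho$. For $q<\rho$ write
$g=\alpha y\beta$ with $\|\alpha\|_{2s}=\|\beta\|_{2s}=1$, and put
$w=\alpha\alpha^*+\beta^*\beta+\varepsilon$. Then $w^{-1/2}\alpha$ and
$\beta w^{-1/2}$ are contractions, so
\[
\|w^{-1/2}z\|_{2\rho}^2\le\|w^{-1/2}gw^{-1/2}\|_\rho\le\|y\|_\rho ,
\]
while $\|w\|_s\le2+\varepsilon\|1\|_s$. This gives the second inequality.
If $g$ is bounded, replacing $w$ by $\min(w,R)$ with $R$ large changes the
middle term arbitrarily little. Rounding the spectrum up to powers of $2$
then costs at most a factor $2$.
\end{proof}

Majorants will be produced by the usual duality argument.

\begin{lemma}\label{HB}
Let $1<p<\infty$. Give the self-adjoint part of $L_p(\A)$ an equivalent
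norm $\|\cdot\|$, with dual norm $\|\cdot\|_*$. Suppose that
$x_1,\dots,x_L$ are self-adjoint and that
$\sum\tr(x_ng_n)\le\gamma\|\sum g_n\|_*$ for all $g_n\in L_{p'}(\A)_+$.
Then there is $b$ with $x_n\le b$ for all $n$ and $\|b\|\le\gamma$.
\end{lemma}

\begin{proof}
The set of tuples $(b-h_n)_n$ with $\|b\|\le\gamma$ and $h_n\ge0$ is convex
and weakly closed. If it does not contain $(x_n)$, a self-adjoint tuple
$(g_n)$ separates $(x_n)$ from it. The functional is bounded above on the
set, so $g_n\ge0$, and its supremum there is $\gamma\|\sum g_n\|_*$. This
contradicts the hypothesis.
\end{proof}

Now let $\M_1\subset\dots\subset\M_L$ be unital von Neumann subalgebras of
$\M$, with trace preserving conditional expectations $\E_n$. We also write
$\E_n$ for $\E_n\otimes\mathrm{id}$. The dual Doob inequality of Junge
\cite[Theorem 0.1]{Ju} states that
\begin{equation}\label{dd}
\Big\|\sum_n\E_n(g_n)\Big\|_t\le C_t\Big\|\sum_ng_n\Big\|_t,
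\qquad g_n\ge0,\quad 1\le t<\infty .
\end{equation}
By \cite[Proposition 2.8]{Ju}, after taking adjoints, there are linear maps
$u_n$ from $L_2(\A)$ to infinite rows over $L_2(\A)$ such that
$u_n(x)u_n(y)^*=\E_n(xy^*)$. For a row $z=(z_1,\dots,z_L)$ let $U(z)$ be
the row obtained by putting together $u_1(z_1),\dots,u_L(z_L)$. Then $U$ is
linear and
\begin{equation}\label{U}
U(z)U(z)^*=\sum_n\E_n(z_nz_n^*).
\end{equation}
By \eqref{dd}, $U$ is bounded on $L_t$ for $2\le t<\infty$, and it is
isometric on $L_2$. We write $U_K(z)$ for the first $K$ entries of $U(z)$.

Finally, let $e\in\M$ be a projection and $0<\delta\le1$. Cuculescu's
projections \cite{Cu} are $Q_0=1$ and
$Q_n=Q_{n-1}1_{[0,\delta]}(Q_{n-1}\E_n(e)Q_{n-1})$. They decrease,
$Q_n\in\M_n$, and
\begin{equation}\label{cuc}
Q_n\E_n(e)Q_n\le\delta,\qquad \tau(1-Q_L)\le\tau(e)/\delta .
\end{equation}
We put $Q(e,\delta)=Q_L$. Note that $Q(e,1)=1$.

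\section{The Fefferman--Stein property: definitions and properties}

\begin{defi}
Let $1<p<\infty$ and $1<r\le\infty$. We say that $FS(p,r)$ holds if there
is a constant $C$ with the following property. For all $\M$, $\N$ and
filtrations as above, and all $x\in L_p(\A)_+$, there is $b\in L_p(\A)$
with $\E_n(x)\le b$ for all $n$ and $\|b\|_{p,r}\le C\|x\|_{p,r}$.
\end{defi}

\begin{rem}\label{weak}
A bounded sequence of majorants has a weak cluster point in $L_p$, and the
positive cone is weakly closed. Hence it is enough to consider finite
filtrations and a dense set of positive $x$. The same applies to
Theorem~\ref{B}.
\end{rem}

\begin{prop}\label{props}
Let $1<p<\infty$, $1<r\le\infty$, $q=p'$ and $\rho=r'$.
\begin{enumerate}
\item The following are equivalent, with constants independent of all the
data:
\begin{enumerate}
\item $FS(p,r)$ holds;
\item $\|\sum\E_n(g_n)\|_{q,\rho}\le C\|\sum g_n\|_{q,\rho}$ for all
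$g_n\in L_q(\A)_+$;
\item $\hn{U_K(z)}_{q,\rho}\le C\hn{z}_{q,\rho}$ for all rows $z$ and all
$K$.
\end{enumerate}
\item The points $(1/q,1/\rho)$ with $q\le\rho$ for which $FS(q',\rho')$
holds form a convex set. So do those with $q\ge\rho$.
\item $FS(p,r)$ holds whenever $p\le r\le\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $G=\sum g_n$ and $Y=\sum\E_n(g_n)$, so that
$\sum\tr(\E_n(x)g_n)=\tr(xY)$. Then (b) implies (a) by Lemma~\ref{HB}.
Conversely, (a) gives
$\tr(xY)\le\tr(bG)\le C\|x\|_{p,r}\|G\|_{q,\rho}$ for $x\ge0$. By
Lemma~\ref{HB}, applied in $L_q(\A)$ to the single element $Y$, there is
$Y'\ge Y$ with $\|Y'\|_{q,\rho}\le C\|G\|_{q,\rho}$. Lemma~\ref{half} gives
$\|Y\|_{q,\rho}\le2\|Y'\|_{q,\rho}$, which proves (b).

If $g_n=z_nz_n^*$, then $U_K(z)U_K(z)^*$ increases to $Y$ by \eqref{U}, and
so converges to $Y$ in $L_q(\A)$. Hence (b) and (c) are equivalent by
Lemma~\ref{half}.

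(2) Interpolate the linear maps $U_K$ in (c), using Theorem~\ref{JPthm}.

(3) For $\rho=q$, condition (b) is \eqref{dd} in $\A$. For $\rho=1$ and
$g\ge0$, the norm $\|g\|_{q,1}$ is the $L_q(\M)$-norm of the partial trace
of $g$ over $\N$, so (b) is \eqref{dd} in $\M$. The values $1<\rho<q$
follow from (2).
\end{proof}

\section{Main results}

We first show that the sum in \eqref{dd} is small away from a projection of
controlled trace. This projection depends on the support of the $g_n$, but
not on the $g_n$ themselves, and this is what makes the estimate useful for
sequences. The computation is modelled on the classical proof of
\eqref{dd} by summation by parts, and on the $L_2$-estimate in the
noncommutative Gundy decomposition \cite{PR}.

\begin{lemma}\label{energy}
Let $e\in\M$ be a projection, $0<\delta\le1$ and $Q=Q(e,\delta)$. If
$g_n\in\A_+$ and $G=\sum g_n\le e$, then
\[
\Big\|Q\sum_n\E_n(g_n)\,Q\Big\|_2^2\le12\,\delta\,\tr(G).
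\]
\end{lemma}

\begin{proof}
Put $y_n=\E_n(g_n)$, $Y_n=y_1+\dots+y_n$, $Y_0=0$, and
\[
B_n=Q_nY_nQ_n,\qquad \pi_n=Q_{n-1}-Q_n,\qquad a_n=\pi_nY_{n-1}Q_n,\qquad
I=\sum_n\tr(B_ny_n).
\]
Splitting $Q_{n-1}=Q_n+\pi_n$, we have
\begin{equation}\label{split}
B_{n-1}=(B_n-Q_ny_nQ_n)+a_n+a_n^*+\pi_nY_{n-1}\pi_n .
\end{equation}
The four terms are orthogonal in $L_2$. Therefore
$\|B_{n-1}\|_2^2\ge\|B_n\|_2^2-2\tr(B_ny_n)+2\|a_n\|_2^2$, and summation
gives
\begin{equation}\label{first}
\|B_L\|_2^2+2\sum_n\|a_n\|_2^2\le2I .
\end{equation}

To estimate $I$, let $H_n=\E_n(\sum_{k\ge n}g_k)$. Then
$0\le H_n\le\E_n(G)\le\E_n(e)$, so $Q_nH_nQ_n\le\delta$ by \eqref{cuc}.
Since $B_n\in\M_n\otimes\N$, summation by parts yields
\[
I=\sum_n\tr(B_ng_n)=\sum_n\tr\big((B_n-B_{n-1})H_n\big).
\]
We insert \eqref{split} and drop the terms
$-\tr(\pi_nY_{n-1}\pi_nH_n)$, which are at most $0$. This leaves
\[
I\le\delta\,\tr(G)+2\sum_n\|a_n\|_2\,\|Q_nH_n\pi_n\|_2 .
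\]
As $\|H_n^{1/2}Q_nH_n^{1/2}\|=\|Q_nH_nQ_n\|\le\delta$, we have
$H_nQ_nH_n\le\delta H_n$. Hence
\[
\sum_n\|Q_nH_n\pi_n\|_2^2\le\delta\sum_n\tr(\pi_nH_n)
\le\delta\sum_n\tr(\pi_nG)\le\delta\,\tr(G).
\]
With $T=\delta\,\tr(G)$, the Cauchy--Schwarz inequality and \eqref{first}
now give $I\le T+2\sqrt{IT}$. Thus $I\le(1+\sqrt2)^2T\le6T$, and
$\|B_L\|_2^2\le12T$ by \eqref{first}.
\end{proof}

\begin{prop}\label{local}
Let $e$, $\delta$, $Q$ be as in Lemma~\ref{energy}, and let $z$ be a row of
length $L$.
\begin{enumerate}
\item If $2<t<4$, then $\|QU(ez)\|_t\le C_t\,\delta^{1/2-1/t}\|z\|_t$.
\item If $0<\kappa<1/4$, then
$\|QU(ez)\|_4+\|eU(Qz)\|_4\le C_\kappa\,\delta^{\kappa}\|z\|_4$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The linear map $\Lambda(z)=QU(ez)$ is a contraction on $L_2$. We claim
that
\begin{equation}\label{lor}
\|\Lambda(z)\|_4\le C\delta^{1/4}\|z\|_{4,1},
\end{equation}
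where $\|\cdot\|_{4,1}$ denotes, in this proof only, the Lorentz norm. We
may assume that $z=ez$. For $j\in\mathbb Z$ let $f_j\le e$ be the spectral
projection of $zz^*$ for $(4^{j-1},4^j]$. The elements
$g_n=4^{-j}f_jz_nz_n^*f_j$ have sum at most $f_j$. By Lemma~\ref{energy}
and \eqref{U},
\[
\|\Lambda(f_jz)\|_4\le(12\delta)^{1/4}\,2^j\,\tr(f_j)^{1/4}.
\]
Summing over $j$ gives \eqref{lor}. Now let
$\frac1t=\frac{1-\theta}2+\frac\theta4$. The real interpolation spaces
$(L_2,L_{4,1})_{\theta,t}$ and $(L_2,L_4)_{\theta,t}$ both equal $L_t$.
Hence $\Lambda$ has norm at most
$C_t\delta^{\theta/4}=C_t\delta^{1/2-1/t}$ on $L_t$.

(2) For the first term, interpolate between (1), with $t$ close to $4$, and
the boundedness of $U$ on $L_8$. For the second, \eqref{U} and \eqref{cuc}
give
\[
\|eU(Qz)\|_2^2=\sum_n\tr\big(Q\E_n(e)Q\,z_nz_n^*\big)\le\delta\|z\|_2^2 .
\]
Interpolate between this and the boundedness of $U$ on $L_t$, with $t$
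large.
\end{proof}

We now sum these estimates over the spectral levels of a weight. We shall
use that arbitrary projections $h_l\in\M$, finite in number, satisfy
\begin{equation}\label{geom}
\Big\|\sum_l2^lh_l\Big\|_s^s\le C_s\sum_l2^{ls}\tau(h_l),
\qquad 1\le s<\infty .
\end{equation}
Indeed, $\sum_{l<j}2^lh_l\le2^j$. So the spectral projection of
$\sum_l2^lh_l$ for $(2^j,\infty)$ has trace at most
$\sum_{l\ge j}\tau(h_l)$. Multiplying by $2^{(j+1)s}$ and summing over $j$
gives \eqref{geom}.

\begin{prop}\label{small}
If $1<q<\rho<2$, then $FS(q',\rho')$ holds.
\end{prop}

\begin{proof}
We verify condition (b) of Proposition~\ref{props}. By density we may take
$g_n\in\A_+$. Let $G=\sum g_n$ and $1/s=1/q-1/\rho$. By Lemma~\ref{half}
there is a dyadic weight $w=\sum_{l\in J}2^le_l$ such that
\[
\|w\|_s\|\tilde G\|_\rho\le5\|G\|_{q,\rho},\qquad\text{where}\quad
\tilde g_n=w^{-1/2}g_nw^{-1/2},\quad \tilde G=\sum\tilde g_n .
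\]

To treat all the levels at once, we pass to the algebra $\M\otimes M_J$
with the filtration $(\M_n\otimes M_J)$. Let $\mathbf e$ be the diagonal
matrix with entries $e_l$, let $v$ be the column $(e_l)$, and let $\lambda$
be the scalar row $(2^{l/2})$. Then $v^*v=1$, $\mathbf ev=v$ and
$\lambda v=w^{1/2}$. Consequently
\[
\sum_n\E_n(g_n)=\lambda\mathbf Y\lambda^*,\qquad\text{where}\quad
\mathbf Y=\sum_n\E_n(v\tilde g_nv^*).
\]
For $k\ge0$ put $\mathbf P_k=\bigwedge_{0\le j\le k}Q(\mathbf e,2^{-j})$,
so that $\mathbf P_0=1$. Apply Proposition~\ref{local}(1), with $t=2\rho$,
to the row with entries $(v\tilde g_nv^*)^{1/2}$. Since
$\|v\tilde Gv^*\|_\rho=\|\tilde G\|_\rho$, we get
\begin{equation}\label{decay}
\|\mathbf P_k\mathbf Y^{1/2}\|_{2\rho}\le
C\,2^{-k/(2\rho')}\|\tilde G\|_\rho^{1/2}.
\end{equation}

The projection $Q(\mathbf e,\delta)$ is diagonal, with entries
$Q(e_l,\delta)$. Hence $\mathbf h_k=\mathbf P_k-\mathbf P_{k+1}$ is
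diagonal, and its entries satisfy $\tau(h_{l,k})\le2^{k+2}\tau(e_l)$ by
\eqref{cuc}. Polar decomposition gives
$\lambda\mathbf h_k=\beta_k\gamma_k$, where $\gamma_k$ is a contractive row
over $\M$ and $\beta_k=(\sum_l2^lh_{l,k})^{1/2}$. By \eqref{geom},
\[
\|\beta_k\|_{2s}\le C\,2^{k/(2s)}\|w\|_s^{1/2}.
\]
By \eqref{decay}, the row $\lambda\mathbf Y^{1/2}$ equals
$\sum_{k\ge0}\beta_k\gamma_k\mathbf h_k\mathbf Y^{1/2}$, with convergence
in $L_{2\rho}$. The triangle inequality yields
\[
\hn{\lambda\mathbf Y^{1/2}}_{q,\rho}\le
C\,\|w\|_s^{1/2}\|\tilde G\|_\rho^{1/2}
\sum_{k\ge0}2^{\frac k2(\frac1s-\frac1{\rho'})}.
\]
The series converges because $\frac1s-\frac1{\rho'}=\frac1q-1<0$. By
Lemma~\ref{half},
$\|\lambda\mathbf Y\lambda^*\|_{q,\rho}\le C\|G\|_{q,\rho}$, as required.
\end{proof}

Musat's convexity argument extends this to the following statement, which
contains Theorem~\ref{A}.

\begin{theorem}\label{main}
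If $1<p<\infty$ and $\frac{2p}{p+1}<r\le\infty$, then $FS(p,r)$ holds.
\end{theorem}

\begin{proof}
With $q=p'$ and $\rho=r'$, the hypothesis reads $\rho<2q$. The case
$\rho\le q$ is Proposition~\ref{props}(3), and the case $q<\rho<2$ is
Proposition~\ref{small}. It remains to consider $q<\rho<2q$ with
$\rho\ge2$. Choose $\mu$ with $\rho/2<\mu<q$; then $\mu>1$. The point
$(\mu/q,\mu/\rho)$ lies in the open triangle
\[
\Delta=\{(\xi,\eta):1/2<\eta<\xi<1\}.
\]
So, for small $\varepsilon>0$, does the point
\[
X=(\varepsilon,\varepsilon)+
\mu\big((1/q,1/\rho)-(\varepsilon,\varepsilon)\big).
\]
The property holds at $X$ by Proposition~\ref{small}, and at
$(\varepsilon,\varepsilon)$ by Proposition~\ref{props}(3). Since
$(1/q,1/\rho)$ lies on the segment joining these two points,
Proposition~\ref{props}(2) completes the proof.
\end{proof}

We turn to square functions. For a dyadic weight $w=\sum2^le_l$ and
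$g\in\A_+$ put
\[
\Phi_w^{\pm}(g)=\Big(\sum_l2^{\pm l}\|e_lge_l\|_2^2\Big)^{1/2}.
\]

\begin{lemma}\label{pinch}
Let $g\in\A_+$. If $h\in\A$ and $g=\operatorname{Re}h$, then
$\Phi_w^\pm(g)\le\|hw^{\pm1/2}\|_2$. If $x=x^*\in\A$, then
$|\tr(xg)|\le4\|xw^{\mp1/2}\|_2\,\Phi_w^\pm(g)$.
\end{lemma}

\begin{proof}
The first claim follows from $\|e_lge_l\|_2\le\|he_l\|_2$. For the second,
put $\omega_l=2^{\pm l}$ and
$\omega_{jl}=\min(\omega_j,\omega_l)
=2^{-|j-l|/2}(\omega_j\omega_l)^{1/2}$. As $x$ is self-adjoint,
\[
\sum_{j,l}\omega_{jl}^{-1}\|e_jxe_l\|_2^2\le2\|xw^{\mp1/2}\|_2^2 .
\]
As $g$ is positive, H\"older's inequality gives
$\|e_lge_j\|_2^2\le\|e_lge_l\|_2\|e_jge_j\|_2$. Since
$\sum_{k\in\mathbb Z}2^{-|k|/2}<6$, it follows that
\[
\sum_{j,l}\omega_{jl}\|e_lge_j\|_2^2\le6\,\Phi_w^\pm(g)^2 .
\]
Now apply the Cauchy--Schwarz inequality to
$\tr(xg)=\sum_{j,l}\tr(e_jxe_lge_j)$.
\end{proof}

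\begin{prop}\label{weights}
Let $1<\sigma<\infty$. For every dyadic weight $w$ there is a dyadic weight
$\tilde w$ with $\|\tilde w\|_\sigma\le C\|w\|_\sigma$ such that, for all
$g_n\in\A_+$,
\[
\Phi^-_{\tilde w}(Y)\le C\,\Phi^-_w(G)\quad\text{and}\quad
\Phi^+_w(Y)\le C\,\Phi^+_{\tilde w}(G),
\]
where $G=\sum g_n$ and $Y=\sum\E_n(g_n)$.
\end{prop}

\begin{proof}
Write $w=\sum_{l=l_0}^{l_1}2^le_l$. Fix $1<\sigma_0<\sigma$ and
$\kappa<1/4$ with $\kappa\sigma_0>1/4$. For $l_0\le j\le l_1$ define the
increasing projections
\[
P_j=\bigwedge_{j\le k<l\le l_1}Q\big(e_l,2^{-\sigma_0(l-k)}\big),
\]
so that $P_{l_1}=1$. Put $\tilde e_{l_0}=P_{l_0}$,
$\tilde e_j=P_j-P_{j-1}$ for $j>l_0$, and $\tilde w=\sum2^j\tilde e_j$. By
\eqref{cuc}, $\tau(1-P_j)\le C\sum_{l>j}2^{\sigma_0(l-j)}\tau(e_l)$. Since
$\sigma_0<\sigma$,
\[
\|\tilde w\|_\sigma^\sigma\le
2^{l_0\sigma}\tau(1)+\sum_{j>l_0}2^{j\sigma}\tau(1-P_{j-1})
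\le C\sum_l2^{l\sigma}\tau(e_l)=C\|w\|_\sigma^\sigma .
\]

Let $\eta=\min(1/4,\kappa\sigma_0-1/4)>0$. We claim that the maps
$z\mapsto\tilde e_jU(e_lz)$ and $z\mapsto e_lU(\tilde e_jz)$ have norm at
most $C\,2^{(j-l)/4}2^{-\eta|j-l|}$ on $L_4$. For $j\ge l$ this follows
from the boundedness of $U$. For $j<l$ it follows from
Proposition~\ref{local}(2), because
$\tilde e_j\le Q(e_l,2^{-\sigma_0(l-j)})$.

Take $z=(g_n^{1/2})_n$. Writing $z=\sum_le_lz=\sum_j\tilde e_jz$, we obtain
\begin{align*}
2^{-j/4}\|\tilde e_jU(z)\|_4
&\le C\sum_l2^{-\eta|j-l|}\,2^{-l/4}\|e_lz\|_4,\\
2^{l/4}\|e_lU(z)\|_4
&\le C\sum_j2^{-\eta|j-l|}\,2^{j/4}\|\tilde e_jz\|_4 .
\end{align*}
For a projection $e$ we have $\|ez\|_4^4=\|eGe\|_2^2$ and
$\|eU(z)\|_4^4=\|eYe\|_2^2$. Both estimates therefore follow from Young's
convolution inequality on $\ell_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For $p=2$ apply Doob's inequality to each $x_i$. Let $p\ne2$, $q=p'$ and
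$1/\sigma=|2/p-1|=|2/q-1|$, so that $1<\sigma<\infty$. Take
$\N=\ell_\infty^m$ with the counting trace. For $h=(h_i)\in L_t(\A)$ let
$\|h\|_{t,c}=\|S\|_t$, where $S=(\sum h_i^*h_i)^{1/2}$. We need two facts,
for $t\in\{p,q\}$ and $h\in\A$. If $t>2$, H\"older's inequality gives
\begin{equation}\label{up}
\|hw^{1/2}\|_2\le\|h\|_{t,c}\|w\|_\sigma^{1/2}
\quad\text{for every dyadic weight } w.
\end{equation}
If $t<2$, then
\begin{equation}\label{down}
\|hw^{-1/2}\|_2\|w\|_\sigma^{1/2}\le2\|h\|_{t,c}
\quad\text{for some dyadic weight } w.
\end{equation}
To see this, round $(S+\varepsilon)^{2-t}$ up to powers of $2$, with
$\varepsilon$ small.

We apply Lemma~\ref{HB} with the norm $\|\cdot\|_{p,c}$. By the
Hahn--Banach theorem, the dual norm of a self-adjoint $G$ is
$\inf\{\|h\|_{q,c}:\operatorname{Re}h=G\}$. It is thus enough to prove that
\begin{equation}\label{goal}
\tr(xY)\le C\|x\|_{p,c}\|h\|_{q,c}
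\end{equation}
whenever $g_n\ge0$, $Y=\sum\E_n(g_n)$ and $\operatorname{Re}h=G=\sum g_n$.
By density we may assume that $x$, the $g_n$ and $\operatorname{Im}h$ are
bounded.

\emph{Case 1}: $p>2$. Choose $w$ for $h$ by \eqref{down}, and $\tilde w$ by
Proposition~\ref{weights}. Lemma~\ref{pinch} and \eqref{up} give
\[
\tr(xY)\le4\|x\tilde w^{1/2}\|_2\,\Phi^-_{\tilde w}(Y)
\le C\|x\|_{p,c}\|w\|_\sigma^{1/2}\|hw^{-1/2}\|_2
\le C\|x\|_{p,c}\|h\|_{q,c}.
\]

\emph{Case 2}: $p<2$. Choose $w$ for $x$ by \eqref{down}, and $\tilde w$ as
before. Then
\[
\tr(xY)\le4\|xw^{-1/2}\|_2\,\Phi^+_w(Y)
\le C\|xw^{-1/2}\|_2\|h\tilde w^{1/2}\|_2
\le C\|x\|_{p,c}\|h\|_{q,c}.
\]
This proves \eqref{goal} in both cases.
\end{proof}

Let $A_tf(\xi)$ be the average of $f$ over the ball of radius $t$ centred
at $\xi\in\mathbb R^d$. In the next statement $\M$ may be semifinite, and
$\|\cdot\|_{p,r}$ is defined by the same formulas over
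$L_\infty(\mathbb R^d)\bar\otimes\M$.

\begin{cor}
Let $1<p<\infty$ and let $f_1,\dots,f_m\in L_p(\mathbb R^d;L_p(\M))$ be
positive. There are $F_i$ with $A_tf_i\le F_i$ for all $t>0$ and
\[
\Big\|\Big(\sum_iF_i^2\Big)^{1/2}\Big\|_p\le
C_{p,d}\Big\|\Big(\sum_if_i^2\Big)^{1/2}\Big\|_p .
\]
If $r>2p/(p+1)$, there are also majorants with
$\|(F_i)\|_{p,r}\le C_{p,r,d}\|(f_i)\|_{p,r}$.
\end{cor}

\begin{proof}
We follow Mei's reduction to martingales \cite{Me}. There are finitely many
dyadic systems in $\mathbb R^d$ such that every ball lies in a cube of
comparable volume from one of them. By positivity, it suffices to majorize
the martingales of the $f_i$ for each system, add the majorants and
multiply by a constant depending on $d$. As in Remark~\ref{weak}, we may
assume that the $f_i$ have compact support and values in a corner
$L_p(e\M e)$ with $\tau(e)<\infty$, and that only finitely many generations
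occur. Let $\Omega$ be the union of the cubes of the coarsest generation
that meet the supports. Then Theorems~\ref{B} and~\ref{main} apply in the
finite algebra $L_\infty(\Omega)\bar\otimes e\M e$.
\end{proof}

\medskip\noindent{\bf Question}: Does $FS(p,r)$ hold for some
$1<r\le2p/(p+1)$? We show that if it does, then the column Hilbert space
$C$ is $OUMD_{2p'}$. Whether $C$ is $OUMD_t$ for some $t$ is the question
of Ruan discussed in \cite{Mu} and \cite{Qi}.

Put $q=p'$, so that $r'\ge2q$. By Proposition~\ref{props}, condition (b)
then holds for $\rho=2q$. Take $\M=M_n$ with the filtration
$\M_k=M_k\oplus\ell_\infty^{n-k}$, and $\N=M_m$. With
$c_k=e_{11}+\dots+e_{kk}$ we have $c_kgc_k\le\E_k(g)$ for $g\ge0$. Let
$z\in M_n\otimes M_m$ be supported in the first column of $M_m$, and let
$T(z)=\sum_kc_kze_{kk}$ be its triangular truncation. The elements
$g_k=ze_{kk}z^*$ satisfy
\[
\sum_kg_k=zz^*,\qquad
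T(z)T(z)^*=\sum_kc_kg_kc_k\le\sum_k\E_k(g_k).
\]
By Lemma~\ref{half}, $T$ is bounded for $\hn{\cdot}_{q,2q}$, uniformly in
$n$ and $m$. For $\rho=2q$ we have $s=2q$, and polar decomposition gives
\[
\hn{z}_{q,2q}=\inf\big\{\|\alpha\|_{4q}\|y\|_{M_n(C^m)}\|\beta\|_{4q}:
z=\alpha y\beta\big\}.
\]
This is the norm of $z$ in $S_{2q}^n[C^m]$ \cite[Theorem 1.5]{P}. So the
triangular projection is bounded on $S_{2q}[C]$, and by
\cite[Section 4]{Qi} this means that $C$ is $OUMD_{2q}$.

\end{document}
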